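\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\def\BB{{\mathcal B}}
\def\DD{{\mathcal D}}
\def\OO{{\mathcal O}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\la{\lambda}
\def\eps{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Stability and robust transitivity in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A uniformly $C^1$ diffeomorphism of an arbitrary Banach space has the Lipschitz shadowing property if and only if it is conjugate to all its small perturbations, with a linear bound on the displacement, once both maps are multiplied by one fixed weighted shift. This applies to every generalized hyperbolic diffeomorphism. We also determine the linear operators whose transitivity survives small bounded Lipschitz perturbations. Among the automorphisms of a separable complex Hilbert space, they are exactly the transitive generalized hyperbolic ones.
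\end{abstract}

\section{Introduction}

Cirilo, Gollobit and Pujals \cite{CGP} proposed generalized hyperbolicity as a source of robust chaos in infinite dimension. Two problems come out of their work. The first, which they pose explicitly, is whether generalized hyperbolic diffeomorphisms are stable. The second is the converse of their point of view: does robust transitivity force some form of hyperbolicity?

For linear operators the first problem was solved in \cite{BM}. For diffeomorphisms it is a conjecture of Tikhomirov, who proved it for uniformly continuous splittings satisfying a compatibility condition \cite{T1} and for an infinite product of Morse--Smale maps \cite{T2}. In the general case, \cite{T2} gives continuous semiconjugacies in both directions, which are not shown to be injective or surjective.

Here we construct a homeomorphism, at the price of an auxiliary factor. There is a weighted shift $W$ such that $f\times W$ and $g\times W$ are conjugate whenever $f$ is generalized hyperbolic and $g$ is close to $f$. Nothing is assumed about the Banach space, and no splitting is needed: this form of stability turns out to be equivalent to Lipschitz shadowing. It is an infinite dimensional counterpart of the equivalence between Lipschitz shadowing and structural stability on compact manifolds \cite{PT}. We are not able to remove the factor $W$, so the conjecture in its original form is not settled here.

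The second problem is solved completely for linear operators. Transitivity is never robust under linear perturbations \cite{FSW}, so we use the bounded Lipschitz perturbations of stability theory. A transitive operator remains transitive under all small perturbations of this kind exactly when $T-\la$ is onto for $\la=0$ and for all $|\la|=1$.

The stability proof combines a shadowing argument with a formula of Toru\'nczyk \cite{To} from infinite dimensional topology. The obstruction to robust transitivity is an infinite chain of resonant oscillators.

\section{Notations, definitions and main theorems}

Throughout, $\BB\neq 0$ is a Banach space with norm $|\cdot|$, not necessarily separable. Complex spaces are regarded as real ones. A map $\varphi:\BB\to\BB$ is \emph{$\delta$-small} if $\|\varphi\|_\infty\le\delta$ and $\Lip\varphi\le\delta$. A map is \emph{uniformly $C^1$} if its derivative is bounded and uniformly continuous. As in \cite{T1}, $\DD$ is the class of uniformly $C^1$ diffeomorphisms of $\BB$ whose inverse also has bounded derivative.

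\begin{definition}[\cite{CGP,T1}]
A map $f\in\DD$ is generalized hyperbolic if there are splittings $\BB=E^-_x\oplus E^+_x$, with uniformly bounded projections $\Pi^\pm_x$, and constants $C>0$, $\mu\in(0,1)$ such that for all $x$
\begin{enumerate}
\item $Df(E^+_x)\subset E^+_{f(x)}$ and $Df^{-1}(E^-_x)\subset E^-_{f^{-1}(x)}$;
\item $\|Df^n|_{E^+_x}\|\le C\mu^n$ and $\|Df^{-n}|_{E^-_x}\|\le C\mu^n$ for $n\ge0$.
\end{enumerate}
The splitting need not be continuous.
\end{definition}

A \emph{$\delta$-pseudo-orbit} of $f$ is a sequence $p\in\BB^\ZZ$ with $|p_n-f(p_{n-1})|\le\delta$ for all $n$. The map has the \emph{Lipschitz shadowing property} if there is $L$ such that, for all small $\delta$, each $\delta$-pseudo-orbit stays within $L\delta$ of an orbit. The next definition is the linearized version of this property.

\begin{definition}
A uniformly $C^1$ map $f$ is admissible if there is $K\ge1$ such that, for every finite orbit segment $x_0,\dots,x_\ell$ and all vectors $w_1,\dots,w_\ell$ of norm at most $1$, the equation
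\begin{equation}\label{lin}
v_n-Df(x_{n-1})v_{n-1}=w_n,\qquad 1\le n\le \ell,
\end{equation}
has a solution with $\max_n|v_n|\le K$.
\end{definition}

Let $Y=c_0(\NN,\BB)$, and let $V$ be the Banach space of sequences $t\in Y^\ZZ$ with $2^{-|n|}|t_n|\to0$, normed by $\sup_n 2^{-|n|}|t_n|$. Define
\[
W:V\to V,\qquad (Wt)_n=t_{n+1}.
\]
This is a vector valued weighted shift with weights $2$ and $1/2$, and it is shifted hyperbolic in the sense of \cite{CGP}. It is topologically mixing and has dense periodic points. Let $\pi:\BB\times V\to\BB$ be the projection.

\begin{definition}
A map $f\in\DD$ is stable up to $W$ if there are $L,\delta_0>0$ with the following property. For every $\delta_0$-small $\varphi$ and $g=f+\varphi$, there is a homeomorphism $H$ of $\BB\times V$ such that
\[
H\circ(f\times W)=(g\times W)\circ H,\qquad \|\pi\circ H-\pi\|_\infty\le L\|\varphi\|_\infty .
\]
\end{definition}

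Without the factor $W$, this is the absolute structural stability of \cite{Fr}.

\begin{theorem}\label{stab}
For $f\in\DD$ the following are equivalent:
\begin{enumerate}
\item $f$ has the Lipschitz shadowing property;
\item $f$ is admissible;
\item $f$ is stable up to $W$.
\end{enumerate}
Every generalized hyperbolic diffeomorphism has these properties.
\end{theorem}

The proof is in sections \ref{sec.conj} and \ref{sec.converse}. The factor $W$ does not hide the recurrence properties of the map.

\begin{corollary}\label{cor.stab}
Let $f\in\DD$ have the Lipschitz shadowing property, and let $g=f+\varphi$ with $\varphi$ sufficiently small. Then:
\begin{enumerate}
\item $g$ is a factor of $f\times W$ through a continuous open surjection;
\item each of transitivity, topological mixing and density of periodic points holds for $g$ if and only if it holds for $f$;
\item the non-wandering sets $\Omega(f)$ and $\Omega(g)$ are homotopy equivalent, and so are $\Fix(f^k)$ and $\Fix(g^k)$ for every $k\ge1$.
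\end{enumerate}
\end{corollary}

We turn to robust transitivity. A map $g$ is \emph{transitive} if for all non-empty open sets $U,U'$ there is $n\ge1$ with $g^n(U)\cap U'\ne\emptyset$. If $g$ is continuous, there are then infinitely many such $n$.

\begin{definition}
A bounded linear operator $T$ on $\BB$ is robustly transitive if there is $\delta>0$ such that $T+\varphi$ is transitive for every $\delta$-small $\varphi$.
\end{definition}

Let $\sigma_{su}(T)$ be the set of $\la\in\CC$ for which $T-\la$ is not onto on the complexification of $\BB$. For a complex linear operator, this is the usual surjectivity spectrum together with its complex conjugate. So either set can be used below.

\begin{theorem}\label{robust}
For a bounded linear operator $T$ on $\BB$, invertible or not, the following are equivalent:
\begin{enumerate}
\item $T$ is robustly transitive;
\item $T$ is transitive and $\sigma_{su}(T)$ is disjoint from $\{0\}\cup S^1$;
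\item for some $\delta>0$ and every $\delta$-small $\varphi$, the map $T+\varphi$ is topologically mixing and has dense periodic points.
\end{enumerate}
Moreover, suppose that $T$ is transitive and $\sigma_{su}(T)$ meets $S^1$. Then there are $C^\infty$ maps $\varphi$, arbitrarily small in the uniform $C^r$ norm for any given $r$, such that the iterates of $T+\varphi$ tend to infinity uniformly on a non-empty open set.
\end{theorem}

An automorphism of a complex Banach space has the shadowing property if and only if its surjectivity spectrum misses $S^1$ \cite[Theorem 2.2]{DP}. On a separable complex Hilbert space, shadowing is equivalent to generalized hyperbolicity \cite[Theorem B]{Pi}. Combining these two results with theorem \ref{robust} gives:

\begin{corollary}
An automorphism of a complex Banach space is robustly transitive if and only if it is transitive and has the shadowing property. An automorphism of a separable complex Hilbert space is robustly transitive if and only if it is a transitive generalized hyperbolic operator.
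\end{corollary}

In the Hilbert case, sufficiency already follows from \cite{BM}. Necessity should be compared with \cite[Theorem 3.1]{MNST}, where shadowing is deduced from the existence of conjugacies close to the identity. Here the perturbations are only required to be transitive.

\section{Examples}

\paragraph{1- Bilateral weighted shifts.} On $\ell^p(\ZZ)$, $1\le p<\infty$, let $Te_n=a_ne_{n+1}$, where $a_n>0$ and $a_n\to a_\pm>0$ as $n\to\pm\infty$. Transitivity requires $a_+\le1\le a_-$, and $\sigma_{su}(T)$ contains the circles of radii $a_\pm$. So $T$ is robustly transitive exactly in the shifted hyperbolic case $a_+<1<a_-$.

\paragraph{2- Adjoint multipliers.} Let $\psi$ be a non-constant bounded holomorphic function on the unit disc, and let $T=M_\psi^*$ act on the Hardy space $H^2$. It is transitive if and only if the image of $\psi$ meets $S^1$ \cite{GS}. The operator $M_\psi-\la$ is bounded below exactly when $|\psi-\la|$ is essentially bounded below on the boundary. So a transitive $T$ is robustly transitive if and only if the boundary values of $|\psi|$ are essentially bounded away from both $0$ and $1$.

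\paragraph{3- Maps without a splitting.} On $\ell^p$, $1<p<\infty$, $p\ne2$, there are automorphisms with the shadowing property which are not generalized hyperbolic \cite{MNST}. For linear maps shadowing is automatically Lipschitz, so theorem \ref{stab} applies to them.

\section{Construction of the conjugacy: Proof of $(2)\Rightarrow(3)$ in theorem \ref{stab}}\label{sec.conj}

For a continuous map $h$ of $\BB$, let $\OO(h)\subset\BB^\ZZ$ be the space of its two-sided orbits, with the product topology. The shift $(Sx)_n=x_{n+1}$ is denoted by $S$ on all spaces of two-sided sequences. A map is \emph{equivariant} if it commutes with $S$. We prove a statement that also covers non-invertible maps.

\begin{proposition}\label{main}
Let $f$ be an admissible uniformly $C^1$ map. There are $L,\delta_0>0$ such that for every $\delta_0$-small $\varphi$ and $g=f+\varphi$ there is an equivariant homeomorphism
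\[
\OO(f)\times V\to\OO(g)\times V,\qquad (x,t)\mapsto(y,t'),
\]
with $\sup_n|x_n-y_n|\le L\|\varphi\|_\infty$.
\end{proposition}

If $f\in\DD$ and $\delta_0\Lip(f^{-1})<1$, then $g$ is a homeomorphism. Evaluation at time $0$ then identifies $\OO(f)$ and $\OO(g)$ with $\BB$, and the proposition gives $(2)\Rightarrow(3)$.

The idea is to avoid choosing a shadowing orbit. We consider the space of \emph{all} pairs formed by an $f$-orbit and a nearby $g$-orbit. Its fibers over $\OO(f)$ and over $\OO(g)$ are well behaved retracts of a Banach space, and such retracts are absorbed by $V$.

\subsection{An approximate right inverse}

Let $K$ be the admissibility constant, let $\Lambda\ge1$ bound $\|Df\|$, and fix an integer $N\ge48K$. For $p,v\in\BB^\ZZ$ write
\[
(A_pv)_n=v_n-Df(p_{n-1})v_{n-1}.
\]
Continuous selection followed by averaging, as in the next proof, is used in \cite{T2} for generalized hyperbolic cocycles.

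\begin{lemma}\label{inverse}
There are $d>0$ and an equivariant map $(p,w)\mapsto R(p,w)\in\BB^\ZZ$, defined for all $d$-pseudo-orbits $p$ of $f$ and all $w\in\BB^\ZZ$, which is continuous for the product topologies and satisfies
\[
|R(p,w)_n|\le 3K\max_{|k-n|\le2N}|w_k|,\qquad
|(A_pR(p,w)-w)_n|\le\tfrac18\max_{|k-n|\le2N}|w_k| .
\]
\end{lemma}

\begin{proof}
Choose $d$ so that every $d$-pseudo-orbit satisfies $\|Df(p_n)-Df(f^n(p_0))\|<1/N$ for $0\le n\le3N$. Let $I=\{N+1,\dots,2N\}$. Let $\chi$ be equal to $1$ on $[N,2N]$, equal to $0$ outside $(0,3N)$, and affine on $[0,N]$ and on $[2N,3N]$.

Suppose first that $w$ is supported in $I$ and $\max|w_n|=1$. Take a solution $v$ of \eqref{lin} along $x_n=f^n(p_0)$, $0\le n\le 3N$, bounded by $K$. Put $b=\chi v$, extended by zero. Since $\chi_{n-1}w_n=w_n$, for $1\le n\le 3N$ we have
\[
(A_pb-w)_n=(\chi_n-\chi_{n-1})v_n+\chi_{n-1}\big(Df(x_{n-1})-Df(p_{n-1})\big)v_{n-1}.
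\]
Thus $b$ is supported in $(0,3N)$, $\max|b_n|\le K$, and $\max|(A_pb-w)_n|<2K/N$.

These conditions are convex in $b$. For fixed $b$ they are open in $(p,w)$. By a partition of unity on the metrizable space of pairs $(p,w)$, we can choose $b=b(p,w)$ continuously. Extend $b$ by positive homogeneity to all $w$ supported in $I$; the extension is continuous, also at $w=0$. Define
\[
R(p,w)_n=\frac1N\sum_{m\in\ZZ}b\big(S^mp,\,1_I\cdot S^mw\big)_{n-m}.
\]
This map is continuous and equivariant. We have $w_n=\frac1N\sum_m(1_I\cdot S^mw)_{n-m}$. Only the $3N$ indices with $1\le n-m\le3N$ contribute to $R_n$ or to $(A_pR-w)_n$, and they involve only the $w_k$ with $|k-n|\le2N$. This gives the two estimates, with constants $3K$ and $6K/N\le1/8$.
\end{proof}

\subsection{A retraction onto the shadowing orbits}

Put $K_1=6K$ and $\eps=1/(28K_1)$. Fix $\theta\in[1/2,1)$ with
\[
\theta^{2N}\ge\tfrac12,\qquad (\theta^{-1}-1)\Lambda\le\eps .
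\]
For a sequence $w$ let $\|w\|_n=\sup_k\theta^{|k-n|}|w_k|$. Then
\begin{equation}\label{slow}
\theta^{|k-n|}\|w\|_k\le\|w\|_n,
\end{equation}
and lemma \ref{inverse} gives
\begin{equation}\label{R}
|R(p,w)_n|\le K_1\|w\|_n,\qquad |(A_pR(p,w)-w)_n|\le\tfrac14\|w\|_n .
\end{equation}
Let $E$ be the Banach space of $u\in\BB^\ZZ$ with $\theta^{|n|}|u_n|\to0$, with the norm $\|\cdot\|=\|\cdot\|_0$. The shift is an automorphism of $E$. On uniformly bounded sets of sequences, the topology of $E$ is the product topology.

Choose $0<\delta_0\le d/2$ so small that $\delta_0+\|Df(x)-Df(x')\|\le\eps$ whenever $|x-x'|\le\delta_0/\eps$.

\begin{lemma}\label{retract}
Let $0<\delta\le\delta_0$ and $\rho=\delta/\eps$. Let $h=f+\varphi$, where $\|\varphi\|_\infty\le\delta$ and $\Lip\varphi\le\delta_0$. Let $P$ be the space of $\delta$-pseudo-orbits of $h$, with the product topology, and for $p\in P$ let
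\[
Z_p=\{v:\ p+v\in\OO(h),\ \ |v_n|\le\rho\text{ for all }n\}.
\]
Then $Z_p$ is a non-empty closed subset of $E$. There are a constant $C$ and a continuous equivariant map $P\times E\to E$, $(p,u)\mapsto r_p(u)$, such that
\begin{equation}\label{regular}
r_p(u)\in Z_p,\qquad \|r_p(u)-u\|\le C\dist(u,Z_p).
\end{equation}
\end{lemma}

\begin{proof}
Every $p\in P$ is a $d$-pseudo-orbit of $f$. Let $Q=\{v:|v_n|\le\rho\text{ for all }n\}$. For $v\in Q$ define the defect
\[
F(v)_n=p_n+v_n-h(p_{n-1}+v_{n-1}).
\]
Then $Z_p$ is the zero set of $F$ in $Q$, so it is closed. We have $|F(0)_n|\le\eps\rho$. By the choice of $\delta_0$,
\begin{equation}\label{nonlin}
\big|\big(F(v')-F(v)-A_p(v'-v)\big)_n\big|\le\eps|v'_{n-1}-v_{n-1}|\qquad(v,v'\in Q).
\end{equation}
In particular, with $M=\Lambda+3$,
\begin{equation}\label{bounds}
|(F(v)-A_pv)_n|\le2\eps\rho,\qquad |F(v)_n|\le M\rho,\qquad \|F(v')-F(v)\|\le2M\|v'-v\|.
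\end{equation}

We reduce the defect without leaving $Q$, by combining a damped Newton step with a small contraction towards $0$. Put
\[
\tau=\frac1{1+K_1M},\qquad e_n=\|F(v)\|_n,\qquad a_n=\frac{\tau K_1e_n}{\rho},
\]
so that $\tau+a_n\le1$, and define
\[
v'_n=(1-a_n)v_n-\tau R(p,F(v))_n .
\]
By \eqref{R}, the last term has norm at most $a_n\rho$. Hence $v'\in Q$ and
\begin{equation}\label{step}
|v'_n-v_n|\le2a_n\rho=2\tau K_1e_n .
\end{equation}

By \eqref{slow}, $|a_n-a_{n-1}|\le(\theta^{-1}-1)a_n$, and in particular $a_{n-1}\le2a_n$. We have
\[
(A_p(av))_n=a_n(A_pv)_n+(a_n-a_{n-1})Df(p_{n-1})v_{n-1}.
\]
By \eqref{bounds} and the choice of $\theta$, this differs from $a_nF(v)_n$ by at most $3\eps a_n\rho$. By \eqref{step}, the right hand side of \eqref{nonlin} is at most $4\eps a_n\rho$. Together with \eqref{R}, these estimates give
\[
|F(v')_n-(1-\tau-a_n)F(v)_n|\le\tfrac14\tau e_n+7\eps a_n\rho=\tfrac12\tau e_n .
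\]
So $|F(v')_n|\le(1-\tau/2)e_n$ for all $n$. By \eqref{slow},
\[
\|F(v')\|_n\le(1-\tau/2)\,\|F(v)\|_n .
\]

The map $(p,v)\mapsto v'$ is equivariant. It is continuous on $P\times Q$, because $F(v)$ is uniformly bounded and coordinatewise continuous in $(p,v)$. By \eqref{step} and the last inequality, its iterates converge uniformly on $P\times Q$. The limit $q_p(v)$ is continuous and equivariant, and
\[
q_p(v)\in Z_p,\qquad \|q_p(v)-v\|\le4K_1\|F(v)\| .
\]

Finally, let $c:E\to Q$ retract each coordinate radially onto the ball of radius $\rho$, and put $r_p=q_p\circ c$. For $z\in Z_p$ we have $\|c(u)-u\|\le\|u-z\|$. Therefore $\|F(c(u))\|\le2M\|c(u)-z\|\le4M\|u-z\|$, and \eqref{regular} holds with $C=1+16K_1M$.
\end{proof}

\subsection{Absorption of the shadowing orbits}

Let $\Sigma$ be the Banach space of sequences $t=(t^j)_{j\ge1}$ in $E$ with $2^j\|t^j\|\to0$, normed by $\sup_j2^j\|t^j\|$. The shift acts on $\Sigma$ by acting on each $t^j$. The next lemma is a fibered version of Toru\'nczyk's construction \cite{To}. Since the construction is an explicit formula, it respects the dynamics.

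\begin{lemma}\label{absorb}
In the setting of lemma \ref{retract}, let $P'\subset P$ satisfy $S(P')=P'$, and let $Z=\{(p,z):p\in P',\ z\in Z_p\}$. The formula $\Phi(p,z,t)=(p,s)$, where
\[
s^1=z+t^1,\qquad s^{j+1}=z+t^{j+1}-r_p(z+t^j),
\]
defines an equivariant homeomorphism $\Phi:Z\times\Sigma\to P'\times\Sigma$.
\end{lemma}

\begin{proof}
By \eqref{regular}, $\|r_p(z+t^j)-z\|\le(C+1)\|t^j\|$. So
\begin{equation}\label{tail1}
\|s^{j+1}\|\le\|t^{j+1}\|+(C+1)\|t^j\|,
\end{equation}
and $s\in\Sigma$. Equivariance is clear.

Conversely, given $(p,s)\in P'\times\Sigma$, define
\[
u^1=s^1,\qquad u^{j+1}=s^{j+1}+r_p(u^j).
\]
For $j\ge2$ we have $\dist(u^j,Z_p)\le\|s^j\|$, and hence $\|u^{j+1}-u^j\|\le\|s^{j+1}\|+C\|s^j\|$. So $u^j$ converges to a point $z\in Z_p$. The differences $t^j=u^j-z$ satisfy
\begin{equation}\label{tail2}
2^j\|t^j\|\le2(C+1)\sup_{i\ge j}2^i\|s^i\|\qquad(j\ge2).
\end{equation}
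Thus $t\in\Sigma$ and $\Phi(p,z,t)=(p,s)$. Any preimage of $(p,s)$ must satisfy $z+t^j=u^j$ for all $j$, so the preimage is unique.

Each $s^j$ is continuous in $(p,z,t)$. Near a given point of $\Sigma$, the tails $\sup_{j\ge J}2^j\|t^j\|$ are uniformly small for large $J$. So \eqref{tail1} shows that $\Phi$ is continuous. Each $u^j$ is continuous in $(p,s)$. By \eqref{tail2}, $z$ is a locally uniform limit of the $u^j$, so $z$ and each $t^j$ are continuous too. The same tail argument, using \eqref{tail2}, shows that $\Phi^{-1}$ is continuous.
\end{proof}

\noindent{\em Proof of proposition \ref{main}:} Let $L=1/\eps$. We may assume $\delta=\|\varphi\|_\infty>0$. Put $\rho=L\delta$ and
\[
\mathcal Z=\{(x,y)\in\OO(f)\times\OO(g):\ |x_n-y_n|\le\rho\text{ for all }n\}.
\]
The map $(x,y)\mapsto(x,y-x)$ is an equivariant homeomorphism from $\mathcal Z$ onto the space $Z$ of lemma \ref{absorb}, for $h=g$ and $P'=\OO(f)$. The map $(x,y)\mapsto(y,x-y)$ does the same for $h=f$ and $P'=\OO(g)$. We obtain equivariant homeomorphisms
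\[
\OO(f)\times\Sigma\ \longleftarrow\ \mathcal Z\times\Sigma\ \longrightarrow\ \OO(g)\times\Sigma .
\]
The first preserves $x$ and the second preserves $y$. So the resulting homeomorphism from left to right moves each orbit by at most $\rho$.

It remains to replace $\Sigma$ by $V$. The map $t\mapsto\big((2^jt^j_n)_{j\ge1}\big)_{n\in\ZZ}$ is an equivariant isometry from $\Sigma$ onto the space of $b\in Y^\ZZ$ with $\theta^{|n|}|b_n|\to0$. Let $\theta^\alpha=1/2$. The homeomorphism $b\mapsto|b|^{\alpha-1}b$ of $Y$ is homogeneous of degree $\alpha$. Both it and its inverse are uniformly continuous on bounded sets. Applying it to each coordinate therefore gives an equivariant homeomorphism onto $V$. \qed

\section{The remaining implications: End of the proof of theorem \ref{stab}}\label{sec.converse}

If $f$ is generalized hyperbolic, then
\[
v_n=\sum_{1\le k\le n}Df^{n-k}(x_k)\Pi^+_{x_k}w_k-\sum_{n<k\le \ell}Df^{n-k}(x_k)\Pi^-_{x_k}w_k
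\]
solves \eqref{lin} with a uniform bound, so $f$ is admissible. The implication $(2)\Rightarrow(1)$ is the assertion $Z_p\neq\emptyset$ of lemma \ref{retract}, for $h=f$. The other two implications adapt standard linearization arguments (see \cite{PT,Fr}).

\medskip
\noindent$(1)\Rightarrow(2)$. Given $x_0,\dots,x_\ell$ and $w_1,\dots,w_\ell$, let $b$ be the solution of \eqref{lin} with $b_0=0$. For small $s>0$, the points $x_n+sb_n$, continued in both directions by true orbits, form a $2s$-pseudo-orbit. Let $y$ be an orbit within $2Ls$ of it, and let $c=(y_0-x_0)/s$. Then $|c|\le2L$, and $y_n=x_n+sDf^n(x_0)c+o(s)$ for $0\le n\le\ell$. So $v_n=b_n-Df^n(x_0)c$ solves \eqref{lin}, and it is bounded by $2L+1$ if $s$ is small.

\medskip
\noindent$(3)\Rightarrow(2)$. Let $\psi$ be a Lipschitz map with $\|\psi\|_\infty\le1$. We claim that along any finite orbit segment, \eqref{lin} with $w_n=\psi(x_{n-1})$ has a solution bounded by $L+1$. Let $H$ correspond to $g=f+s\psi$. Then $y_n=\pi H(x_n,0)$ is a $g$-orbit. The vectors $(y_n-x_n)/s$ are bounded by $L$, and they solve \eqref{lin} up to errors that tend to $0$ with $s$. For small $s$, the exact solution with the same initial value proves the claim.

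Next, each $\Fix(f^k)$ is nowhere dense. Otherwise, take the least $k$ for which it has interior. The interior contains a point $x_0$ of least period $k$, and $Df^k(x_0)$ is the identity. Choose $\psi$ equal to a unit vector $e$ at $x_{k-1}$ and to $0$ on the rest of the orbit. Every solution of \eqref{lin} then satisfies $v_{mk}=v_0+me$. For large $m$ this contradicts the claim.

Now take any segment $x_0,\dots,x_\ell$ and any $w_n$ of norm at most $1$. By the previous paragraph, there are arbitrarily close orbit segments $x'_0,\dots,x'_\ell$ made of distinct points. Bumps with disjoint supports give $\psi$ as above with $\psi(x'_{n-1})=w_n$. So \eqref{lin} has a solution along $x'$ bounded by $L+1$. If $x'$ is close enough to $x$, the solution along $x$ with the same initial value is bounded by $L+2$. \qed

\medskip
\noindent{\em Proof of corollary \ref{cor.stab}:} The factor map is $\pi\circ H$. Since $W$ is mixing and has dense periodic points, each property in the second item holds for a map $h$ if and only if it holds for $h\times W$. Finally, $\Omega(h\times W)=\Omega(h)\times V$ because $W$ is mixing, and $\Fix((h\times W)^k)=\Fix(h^k)\times\Fix(W^k)$. In both cases the second factor is a Banach space, hence contractible. \qed

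\section{Robust transitivity: Proof of theorem \ref{robust}}

The implication $(3)\Rightarrow(1)$ is clear. Subsection \ref{sub.suff} proves $(2)\Rightarrow(3)$. Subsections \ref{sub.zero} and \ref{sub.circle} prove $(1)\Rightarrow(2)$ and the last assertion of the theorem.

\subsection{The spectral condition is sufficient}\label{sub.suff}

The following lemma is a form of one direction of \cite[Theorem 2.2]{DP}. We include a short proof.

\begin{lemma}\label{green}
If $\sigma_{su}(T)\cap S^1=\emptyset$, there is $C$ with the following property. For each $w\in\BB$ there is $y\in\BB^\ZZ$ such that $|y_n|\le C|w|/(1+n^2)$ and
\[
y_0-Ty_{-1}=w,\qquad y_n=Ty_{n-1}\quad(n\ne0).
\]
\end{lemma}

\begin{proof}
We work in the complexification. Fix $\la_0\in S^1$. The open mapping theorem gives $K_0$, independent of $w$, and vectors $a_k$ with
\[
(\la_0-T)a_0=w,\qquad(\la_0-T)a_{k+1}=-a_k,\qquad |a_k|\le K_0^{k+1}|w|.
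\]
The series $a(\la)=\sum(\la-\la_0)^ka_k$ solves $(\la-T)a(\la)=w$ on the disc $|\la-\la_0|<1/(2K_0)$. Cover $S^1$ by finitely many such discs, and glue the solutions with a fixed smooth partition of unity. This gives a solution on $S^1$ whose $C^2$ norm is at most a constant times $|w|$. Let $y_n$ be the real part of its Fourier coefficient at $\la^{-n-1}$.
\end{proof}

Assume (2). Adding translates of the sequences of lemma \ref{green} shows that $T$ is admissible.

We claim that the summable orbits are dense in $\OO(T)$. Every non-empty open subset of $\OO(T)$ contains all the orbits with $x_{-m}\in U$, for some $m$ and some non-empty open set $U$. So it suffices to find a summable orbit passing near a given $x\in\BB$. Given $\eta>0$, transitivity provides points $a,b$ and integers $k,l\ge1$ such that $|a|$, $|T^ka-x|$, $|b-x|$ and $|T^lb|$ are less than $\eta$. The sequence
\[
\dots,0,\ a,Ta,\dots,T^{k-1}a,\ b,Tb,\dots,T^{l-1}b,\ 0,\dots
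\]
fails to be an orbit in at most three places, with total error less than $4\eta$. Correcting the errors with lemma \ref{green} gives a summable orbit that passes within $(1+4C)\eta$ of $x$.

Let $x,x'$ be summable orbits. As $n\to\infty$, the orbit $x+S^{-n}x'$ tends to $x$, and its image under $S^n$ tends to $x'$. Also, the periodic orbit $\sum_kS^{kn}x$ tends to $x$. So the shift on $\OO(T)$ is mixing and has dense periodic points. By proposition \ref{main}, the same holds on $\OO(g)\times V$ for $g=T+\varphi$ with $\varphi$ small.

It remains to see that $g$ is onto, since it is then a factor of $\OO(g)\times V$. As $T$ is onto, there is $K_0$ such that each $w$ has a $T$-preimage of norm at most $K_0|w|$. Given $y$ and $x$, add such a preimage of $y-g(x)$ to $x$. This multiplies $|y-g(x)|$ by at most $K_0\Lip\varphi$. If that number is less than $1$, the iteration converges to a solution of $g(x)=y$. \qed

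\subsection{Approximate eigenfunctionals and the case $0\in\sigma_{su}(T)$}\label{sub.zero}

From now on $T$ is transitive and $\la\in\sigma_{su}(T)\cap(\{0\}\cup S^1)$. Let $\FF=\RR$ if $\la$ is real, and $\FF=\CC$ otherwise. Linear maps between $\BB$ and $\FF$ are understood to be real linear.

\begin{lemma}\label{functional}
There is a constant $c$, equal to $2$ if $\la$ is real, with the following property. For every finite dimensional subspace $G\subset\BB$ and every $\eta>0$, there are linear maps $\xi:\BB\to\FF$ and $J:\FF\to\BB$ with
\[
\|\xi\|=1,\qquad \xi|_G=0,\qquad\|\xi T-\la\xi\|\le\eta,\qquad \xi J=\mathrm{Id},\qquad\|J\|\le c .
\]
\end{lemma}

\begin{proof}
The adjoint of a non-surjective operator is not bounded below. So there are $\xi_i:\BB\to\FF$ of norm one with $\|\xi_iT-\la\xi_i\|\to0$. (For real $\la$, take real or imaginary parts.)

Any weak$^*$ cluster point $\xi$ of this sequence satisfies $\xi T=\la\xi$. This forces $\xi=0$, since otherwise no orbit goes from $\{|\xi|<1\}$ to the non-empty set $\{|\xi|>1\}$. Hence $\xi_i\to0$ pointwise. If $\Pi$ is a bounded projection onto $G$, then $\|\xi_i\Pi\|\to0$. Let $\xi$ be the normalization of $\xi_i-\xi_i\Pi$ for a large $i$.

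Choose a unit vector $x$ with $|\xi(x)|\ge1/2$. If $\la$ is real, put $J(z)=zx/\xi(x)$. Otherwise we may assume $\eta\le|\im\la|/4$, and we put $J'(a+b\la)=ax+bTx$ for $a,b\in\RR$. The norm of $J'$ is bounded in terms of $T$ and $\la$, and $|\xi J'(z)-z\,\xi(x)|\le|z|/4$. So $\|(\xi J')^{-1}\|\le4$, and we take $J=J'(\xi J')^{-1}$.
\end{proof}

Suppose $\la=0$, and let $\delta>0$. By lemma \ref{functional}, there are real functionals $\xi_k$ of norm one and vectors $y_k$, $k\ge0$, with
\[
|y_k|\le2,\qquad\xi_k(y_k)=1,\qquad\xi_{k+1}(y_k)=0,\qquad\|\xi_kT\|\le\frac{\delta}{4(k+1)} .
\]
Changing the signs of the pairs $(\xi_k,y_k)$ one after another, we also get $\xi_k(y_{k+1})\ge0$.

Let $y:[0,\infty)\to\BB$ be the piecewise affine path with $y(k)=y_k$. The map $\varphi(x)=\delta y(|x|)$ is $4\delta$-small. If $k\le|x|\le k+1$, one of $\xi_k,\xi_{k+1}$ is at least $\delta/2$ on $\varphi(x)$, while both have modulus at most $\delta/4$ on $Tx$. Thus $|Tx+\varphi(x)|\ge\delta/4$ for all $x$. The range of $T+\varphi$ is not dense, so this map is not transitive.

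\subsection{The case $\sigma_{su}(T)\cap S^1\ne\emptyset$}\label{sub.circle}

Now let $|\la|=1$. A radial push along one approximate eigenfunctional, as in \cite{MNST}, controls an orbit only for a finite time. To control it forever we use infinitely many functionals. Each one acts as a clock and drives the next one into resonance before its own error becomes significant.

Fix a $C^\infty$ function $\beta:\RR\to[0,1]$, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. For $a,z\in\FF$ and $\rho\ge1$ put
\[
u(z)=\beta(|z|)\frac z{|z|},\qquad
\psi_\rho(a,z)=\big(1-\beta(|z|-\rho)\big)u(a)+\beta(|z|-\rho)\,u(z),
\]
with $u(0)=0$. Then $|\psi_\rho|\le1$ and $\psi_\rho(\omega a,\omega z)=\omega\psi_\rho(a,z)$ for $|\omega|=1$. The derivatives of $\psi_\rho$ of each order are bounded independently of $\rho$. Note that $\psi_\rho(a,z)$ equals $u(a)$ for $|z|\le\rho$, and equals $z/|z|$ for $|z|\ge\rho+1$.

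\begin{lemma}\label{clock}
Given $\eps\in(0,1]$ and $\rho\ge1$, there are $m\ge1$ and $\gamma\in(0,1]$ with the following property. If $|e|=1$, $|z_0|\le\rho$ and
\[
|z_{n+1}-z_n-\eps\psi_\rho(e,z_n)|\le\gamma\qquad(0\le n<m),
\]
then $|z_m|\ge\rho+2$.
\end{lemma}

\begin{proof}
By symmetry we may take $e=1$. Consider first an exact orbit of $z\mapsto z+\eps\psi_\rho(1,z)$. It is translated by $\eps$ until it leaves the disc $|z|\le\rho$, which takes at most $2\rho/\eps+1$ steps. At that moment $|z-\eps|\le\rho<|z|\le\rho+1$. So $\re z>\eps/2$, and
\[
\re z/|z|\ge\kappa:=\eps/(2\rho+2).
\]
Each later step has the form $z\mapsto az+b$ with real $a\ge1$ and $b\ge0$. So neither $|z|$ nor $\re z/|z|$ decreases, and $\re z$ grows by at least $\eps\kappa$ at each step. Hence $|z_m|\ge\rho+3$ for some $m$ depending only on $\eps$ and $\rho$. The map is Lipschitz, so for small $\gamma$ a $\gamma$-pseudo-orbit stays within distance $1$ of the exact orbit for $m$ steps.
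\end{proof}

\paragraph{The constants.} Fix $\delta\in(0,1]$. All the constants are chosen before the functionals. For $k\ge0$ put
\[
\eps_k=\delta\,2^{-k-1}(1+c)^{-k-1}.
\]
Start with $n_0=0$, $\rho_0=1$ and $\gamma_0=1$. Given $n_k$, put $\rho_{k+1}=n_k+5$. Let $m_{k+1}$ and $\gamma_{k+1}$ be given by lemma \ref{clock} for $(\eps_{k+1},\rho_{k+1})$, and put $n_{k+1}=n_k+m_{k+1}$. Let $\nu_k=\frac13\min(\gamma_k,\gamma_{k+1})$ and $\Lambda=\max(1,\|T\|)$. Choose $\eta_k>0$ with
\begin{equation}\label{eta}
\eta_k\sum_{0\le n<n_{k+1}}\Lambda^n(4+n)\le\nu_k .
\end{equation}

\paragraph{The perturbation.} We choose $\xi_k$ and $J_k$ by induction. Lemma \ref{functional}, applied with $\eta=\eta_k$ and $G=\sum_{j<k}J_j(\FF)$, gives a pair $\xi_k,\tilde J_k$. Put
\[
J_k=\Big(\mathrm{Id}-\sum_{j<k}J_j\xi_j\Big)\tilde J_k .
\]
By induction, $\xi_kJ_k=\mathrm{Id}$, $\xi_jJ_k=0$ for $j\ne k$, and $\|J_k\|\le c(1+c)^k$. With $\xi_{-1}=0$, define
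\[
\varphi(x)=\sum_{k\ge0}\eps_kJ_k\big(\la\,\psi_{\rho_k}(\xi_{k-1}x,\xi_kx)\big).
\]
Since $\sum\eps_k\|J_k\|\le\delta$, the map $\varphi$ is $C^\infty$ and $\|\varphi\|_\infty\le\delta$. Its derivative of order $r$ is bounded by $C_r\delta$, where $C_r$ depends only on $r$ and $\beta$. Let $g=T+\varphi$.

\paragraph{The escaping set.} The open set $U=\{x:|x|<4,\ |\xi_0x|>3\}$ is not empty. Fix $x\in U$. Then $|g^n(x)|\le\Lambda^n(4+n)$. The numbers $\zeta_k(n)=\la^{-n}\xi_k(g^n(x))$ satisfy
\begin{equation}\label{osc}
\zeta_k(n+1)=\zeta_k(n)+\eps_k\psi_{\rho_k}\big(\zeta_{k-1}(n),\zeta_k(n)\big)+\Delta_k(n),
\end{equation}
where $|\Delta_k(n)|\le\eta_k|g^n(x)|$. By \eqref{eta},
\[
\sum_{0\le n<n_{k+1}}|\Delta_k(n)|\le\nu_k<1.
\]

We prove by induction that $|\zeta_k(n_k)|\ge\rho_k+2$. For $k=0$ this holds by the definition of $U$. Assume it for $k$. While $|\zeta_k(n)|\ge\rho_k+1$, the middle term on the right of \eqref{osc} increases the modulus of $\zeta_k$ and preserves its direction, whatever the value of $\zeta_{k-1}$. The error $\Delta_k(n)$ changes the modulus by at most $|\Delta_k(n)|$ and the unit direction by at most $2|\Delta_k(n)|$. So, with $e=u(\zeta_k(n_k))$,
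\begin{equation}\label{locked}
|\zeta_k(n)|\ge\rho_k+1,\qquad|u(\zeta_k(n))-e|\le2\nu_k\qquad(n_k\le n\le n_{k+1}).
\end{equation}
By \eqref{osc}, $|\zeta_{k+1}(n_k)|\le4+n_k+1=\rho_{k+1}$. By \eqref{osc} and \eqref{locked}, between the times $n_k$ and $n_{k+1}$ the sequence $\zeta_{k+1}$ follows the map $z\mapsto z+\eps_{k+1}\psi_{\rho_{k+1}}(e,z)$, with errors at most $2\nu_k+\nu_{k+1}\le\gamma_{k+1}$. Lemma \ref{clock} gives $|\zeta_{k+1}(n_{k+1})|\ge\rho_{k+1}+2$, which completes the induction.

By \eqref{locked}, $|g^n(x)|\ge\rho_k$ for all $x\in U$ and $n_k\le n\le n_{k+1}$. Since $\rho_k\to\infty$, the iterates of $g$ tend to infinity uniformly on $U$. In particular $g^n(U)$ meets $U$ for only finitely many $n$, so $g$ is not transitive. As $\delta$ is arbitrary, the proof of theorem \ref{robust} is complete. \qed

\section{Questions}

The homeomorphism of theorem \ref{stab} need not send the fibers $\{x\}\times V$ to fibers, so it need not induce a map of $\BB$. What remains of the stability problem of \cite{CGP,T1} is a cancellation problem.

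\begin{question}
If $f\in\DD$ is stable up to $W$, is it structurally stable?
\end{question}

On compact manifolds, robust transitivity does not imply hyperbolicity, but it does imply a dominated splitting \cite{BDP}. Theorem \ref{robust} shows that linear operators are more rigid.

\begin{question}
Which property of the derivative is forced by robust transitivity of a non-linear map $f\in\DD$?
\end{question}

\end{document}
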